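\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Mean curvatures of tubular hypersurfaces]{\textbf{Optimal conditions on the mean curvatures of tubular hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $i$-th order mean curvature $Q_i$ is the trace of the $i$-th power of the shape operator. Let $\I$ be a finite set of positive integers. We prove that the constancy of $Q_i$, $i\in\I$, on the tubes around a submanifold forces the constancy of $Q_l$ on the submanifold, in all Riemannian manifolds, if and only if $\I$ contains $l$ and at least $[\frac l2]$ larger integers. The counterexamples are real analytic metrics on products of spheres. For even $l$ the bound for consecutive orders is sharp even in harmonic spaces. As an application, we obtain the optimal form of Ge's filtration for focal submanifolds of isoparametric functions and settle two questions raised in his work.
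\end{abstract}

\section{Introduction}
A non-constant function $f$ on a Riemannian manifold $N^{n+1}$ is \emph{isoparametric} if $\|\nabla f\|^2$ and $\triangle f$ are functions of $f$. Its regular level sets are then parallel and have constant mean curvature. Following Ge, Tang and Yan \cite{GTY}, $f$ is \emph{$k$-isoparametric} if the power sums $Q_1,\dots,Q_k$ of the principal curvatures are constant on each regular level set, and \emph{totally isoparametric} if this holds with $k=n$. For complete $N$, Wang \cite{Wa} proved that the components of the singular level sets are submanifolds, the \emph{focal submanifolds}, and that the regular level sets are tubes around them. So one is led to ask how much of the regularity of its tubes a submanifold inherits.

In spheres, focal submanifolds are minimal by Nomizu \cite{No}. By M\"unzner \cite{Mu} they have \emph{constant principal curvatures}, meaning that all unit normal vectors give the same spectrum. In particular they are \emph{austere}, that is, each spectrum is symmetric about $0$. Ge and Tang \cite{GT} extended the first result to all isoparametric functions and the second to totally isoparametric ones. The second does not extend to all isoparametric functions. D\'iaz-Ramos and Dom\'inguez-V\'azquez \cite{DD} found focal submanifolds with non-constant principal curvatures in Damek--Ricci spaces, and Dom\'inguez-V\'azquez and Sanmart\'in-L\'opez \cite{DS} found non-austere ones in symmetric spaces.

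The range in between was studied by Ge \cite[Theorem 1.3]{Ge}. He showed that the $l$-th order mean curvature of a submanifold is constant if its tubes have constant
\[
Q_l,\dots,Q_{l+[\frac l2]}\quad (l\le4),\qquad\qquad Q_l,\dots,Q_{l+[\frac l2]+1}\quad (l\ge5).
\]
To our knowledge this is the best result so far. In this paper we find the exact condition, for every $l$ and for arbitrary sets of orders.

We first fix the notation, which is mostly that of \cite{Ge}. Let $M^m$ be a submanifold of $N^{n+1}$ and put $q:=n-m$, so that the codimension is $q+1$. For $\nu$ in the unit normal bundle $\mathcal V_1M$, let $S_\nu$ be the shape operator. Let $K_\nu=R(\cdot,\nu)\nu$ be the Jacobi operator, with the sign that makes it nonnegative on spheres, and let $\K_\nu=(\nabla_\nu R)(\cdot,\nu)\nu$. The superscripts $\top$ and $\bot$ denote their compressions to the tangent space of $M$ and to the $q$-dimensional space of normal vectors orthogonal to $\nu$. The invariants considered in \cite[Theorem 1.3]{Ge} are
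\[
Q_l^\nu:=\tr S_\nu^l,\qquad \tau_l^\nu:=\tr(S_\nu^{l-2}K_\nu^\top),\qquad
\kappa_l^\nu:=\begin{cases}\tr (K_\nu^\bot)^e,& l=2e,\\ \tr\big((K_\nu^\bot)^{e-1}\K_\nu^\bot\big),& l=2e+1,\end{cases}
\]
the last two being defined for $l\ge2$. \emph{Constant} always means constant on $\mathcal V_1M$. The three invariants are odd in $\nu$ when $l$ is odd, so in that case they vanish if they are constant.

Let $S(t)$ be the shape operator of the tube of radius $t$ at $\exp(t\nu)$, with respect to the outward normal, and let $Q_i(t):=\tr S(t)^i$. We say that \emph{the tubes have constant $Q_i$} if $Q_i(t)$ is constant on $\mathcal V_1M$ for each small $t>0$. For $q=0$ this involves both sides of $M$.

Our first result removes the extra order required for $l\geq5$. It also allows the orders to be non-consecutive and takes the codimension into account.

\begin{thm}\label{thm-suff}
Let $l\ge1$ and $d:=\min\{[\frac l2],q\}$. Suppose that the tubes around $M$ have constant $Q_i$ for all $i\in\I$, where $\I$ contains at least $d$ integers greater than $l$. Then
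\begin{itemize}
\item[(a)] $\kappa_l^\nu$ is constant;
\item[(b)] $Q_l^\nu$ is constant if $l\in\I$;
\item[(c)] $\tau_l^\nu$ is constant if $l-1,l\in\I$.
\end{itemize}
\end{thm}

The main point is that none of these hypotheses can be weakened. By a \emph{Clifford family} we mean a family of pairwise anticommuting orthogonal complex structures on a Euclidean space.

\begin{thm}\label{thm-nec}
Let $\I$ be finite, and let $l\ge1$, $q\ge0$ be such that $\R^{q+1}$ carries a Clifford family with $d=\min\{[\frac l2],q\}$ members. Choose one of $Q_l^\nu,\tau_l^\nu,\kappa_l^\nu$, assuming $q\ge[\frac l2]$ in the last case, and suppose that $\I$ fails the hypotheses of Theorem \ref{thm-suff} for it. Then, for some $m$, there are real analytic metrics on $S^m\times S^{q+1}$, arbitrarily $C^\infty$-close to the standard product, such that:
\begin{itemize}
\item[(i)] the regular level sets of the height function of $S^{q+1}$ are the tubes around $M=S^m\times\{\text{north pole}\}$, and all of them have constant $Q_i$ for every $i\in\I$;
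\item[(ii)] the chosen invariant of $M$ is not constant.
\end{itemize}
If $q\ge[\frac l2]$ and fewer than $[\frac l2]$ elements of $\I$ exceed $l$, then all three invariants are non-constant in the same example.
\end{thm}

The assumption on $q$ holds for every $l$ in codimensions $1,2,4,8$, and it holds whenever $2^{[l/2]}$ divides $q+1$. Hence we have the following characterization.

\begin{cor}\label{cor-iff}
For a finite set $\I$, the constancy of $Q_i$, $i\in\I$, on the tubes implies the constancy of $Q_l^\nu$, for all submanifolds of all Riemannian manifolds, if and only if
\[
l\in\I\quad\text{and}\quad\#\{i\in\I\mid i>l\}\ge[\tfrac l2].
\]
For $\tau_l^\nu$ the condition is the same with $l-1\in\I$ added. For $\kappa_l^\nu$ it is the inequality alone.
\end{cor}

Infinite sets are treated in Remark \ref{rem-inf}. One might hope for a better bound in special ambient spaces. For even $l$ there is none even among Damek--Ricci spaces, which are homogeneous, harmonic and Einstein.

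\begin{thm}\label{thm-DR}
For every $e\ge1$ there is a homogeneous austere submanifold of a Damek--Ricci space whose tubes have constant $Q_1,\dots,Q_{3e-1}$, while $Q_{2e}^\nu$ depends on $\nu$ at every point.
\end{thm}

The submanifolds here belong to the family constructed in \cite{DD}. What is new is an algebraic construction of suitable normal spaces.

Finally, we apply these results to focal submanifolds.

\begin{thm}\label{thm-focal}
Let $M^m$ be a focal submanifold of a $k$-isoparametric function on a complete Riemannian manifold $N^{n+1}$, $1\le k\le n$.
\begin{itemize}
\item[(i)] If $k\ge\min\{l,m\}+\min\{[\frac l2],q\}$, then $Q_l^\nu,\tau_l^\nu,\kappa_l^\nu$ are constant. In particular this holds for $l\le[\frac{2k+1}3]$, and for all $l$ if $k=n$. For every $k$ and every $l>[\frac{2k+1}3]$ there is an example with $N$ closed in which none of the three is constant.
\item[(ii)] If $m\le[\frac{2k+1}3]$ or $k=n$, then $M$ is austere with constant principal curvatures. If moreover $n\ge2m-1$ and $(m,n)\ne(2,3)$, then $M$ is totally geodesic. For every other pair $n\ge m\ge2$ there is an example with $k=n$ that is not totally geodesic.
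\item[(iii)] If $q\le[\frac k3]$ or $k=n$, then $K_\nu^\bot$ has constant eigenvalues.
\item[(iv)] Among the traces
\[
\tr\big(S_\nu^i(K_\nu^\top)^j\big),\quad \tr\big(S_\nu^i(\K_\nu^\top)^j\big),\quad \tr\big((K_\nu^\bot)^i(\K_\nu^\bot)^j\big)\qquad(i\ge0,\ j\ge1),
\]
those that are constant for all totally isoparametric functions are exactly $\tr(S_\nu^iK_\nu^\top)$, $\tr\K_\nu^\top$ and $\tr((K_\nu^\bot)^i\K_\nu^\bot)$.
\end{itemize}
\end{thm}

\begin{rem}
For $k\ge7$, \cite[Theorem 1.4]{Ge} has $[\frac{2k-1}3]$ and $[\frac{k-1}3]$ in place of $[\frac{2k+1}3]$ and $[\frac k3]$. It proves total geodesy for $m=2$, $n\ge4$; for $m=3$, $n\ge5$; and for $m=4$, $n\ge10$. The optimal relation between $m$ and $n$ is asked for after \cite[Proposition 5.1]{Ge}, and (ii) gives it. A remark following \cite[Theorem 1.3]{Ge} suggests that the traces in (iv) might become constant when more mean curvatures of the tubes are constant. Part (iv) shows that no new ones do.
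\end{rem}

\begin{rem}
The bounds on the orders are optimal over all dimensions, and in each codimension covered by Theorem \ref{thm-nec}. We do not determine the best $k$ for each individual pair $(m,n)$, and it can be smaller (Remark \ref{rem-small}). Nor do we claim that the bounds $m\le[\frac{2k+1}3]$ and $q\le[\frac k3]$ in (ii) and (iii) are the best possible.
\end{rem}

\section{Shape operators of tubes}
As in \cite{GT,Ge}, we expand $tS(t)$ at $t=0$. The computation becomes short once the eigenvalues near $0$ are separated from those near $-1$.

Fix $\nu\in\mathcal V_1M$. Along $\exp(t\nu)$ we use a parallel orthonormal frame of the orthogonal complement of the geodesic, whose first $m$ vectors are tangent to $M$ at $t=0$.

\begin{lem}\label{lem-split}
The matrix $T(t):=tS(t)$ extends smoothly to $t=0$. Its Taylor series is conjugate over $\R[[t]]$ to $A\oplus(-I_q+B)$, where
\begin{align*}
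A&=tS_\nu+t^2(S_\nu^2+K_\nu^\top)+t^3\Big(S_\nu^3+\tfrac12\big(S_\nu K_\nu^\top+K_\nu^\top S_\nu+\K_\nu^\top\big)\Big)+O(t^4),\\
B&=\tfrac13t^2K_\nu^\bot+\tfrac14t^3\K_\nu^\bot+O(t^4).
\end{align*}
\end{lem}
\begin{proof}
Let $R(t)=K_\nu+t\K_\nu+O(t^2)$ be the Jacobi operator along the geodesic, and let $P:=0_m\oplus I_q$. We have $S=-J'J^{-1}$, where
\[
J''+RJ=0,\qquad J(0)=I_m\oplus0,\qquad J'(0)=(-S_\nu)\oplus I_q.
\]
Write $J=\tilde J\cdot(I_m\oplus tI_q)$. Then $\tilde J$ is smooth, $\tilde J(0)=I$ and $\tilde J'(0)=(-S_\nu)\oplus0$. So $T=-t\tilde J'\tilde J^{-1}-\tilde JP\tilde J^{-1}$ is smooth, and its Taylor coefficients begin with $T_0=-P$ and $T_1=S_\nu\oplus0$.

The Riccati equation $S'=S^2+R$ reads $tT'=T+T^2+t^2R$. It gives
\[
T_2+PT_2+T_2P=T_1^2+K_\nu,\qquad 2T_3+PT_3+T_3P=T_1T_2+T_2T_1+\K_\nu.
\]
Thus the diagonal blocks of $T$ have the stated expansions, and its off-diagonal part is $O(t^2)$.

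Suppose that the off-diagonal part is $t^rC+O(t^{r+1})$ with $r\ge2$. Choose an off-diagonal $U$ with $[U,P]=C$. Conjugation by $I+t^rU$ makes the off-diagonal part $O(t^{r+1})$ and changes the diagonal blocks by $O(t^{2r})$. The successive conjugations converge in $\R[[t]]$, which proves the lemma.
\end{proof}

For $j\geq1$, denote by $a_{jr}$ and $b_{jr}$ the coefficients of $t^r$ in $\tr A^j$ and $\tr B^j$. They are functions on $\mathcal V_1M$, with $a_{jr}=0$ for $j>r$ and $b_{jr}=0$ for $2j>r$. Lemma \ref{lem-split} gives
\begin{equation}\label{eq-inv}
Q_l^\nu=a_{ll},\qquad\tau_l^\nu=\frac{a_{l-1,l}}{l-1}-a_{ll},\qquad
\kappa_{2e}^\nu=3^eb_{e,2e},\qquad\kappa_{2e+1}^\nu=\frac{4\cdot3^{e-1}}e\,b_{e,2e+1}.
\end{equation}
By the binomial formula, the coefficient of $t^r$, $r\ge1$, in $t^iQ_i(t)$ is
\begin{equation}\label{eq-Ups}
\Upsilon_{ir}=a_{ir}+\sum_{j=1}^{[r/2]}(-1)^{i-j}\binom ij\,b_{jr}.
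\end{equation}
If the tubes have constant $Q_i$, then every $\Upsilon_{ir}$ is constant.

\section{General submanifold case}
In this section we prove Theorem \ref{thm-suff}. For $d\ge1$ and $i\ge1$ put
\[
w_i:=\Big((-1)^{i-j}\binom ij\Big)_{j=1}^d\in\R^d.
\]
\begin{lem}\label{lem-Desc}
In any non-trivial finite relation $\sum c_iw_i=0$, the sequence $((-1)^ic_i)$ has at least $d$ changes of sign. In particular, any $d$ of the vectors $w_i$ are linearly independent.
\end{lem}
\begin{proof}
Put $p(z)=\sum c_iz^i$. The relation says that $p^{(j)}(-1)=0$ for $1\le j\le d$. So the nonzero polynomial $p'(-z)=-\sum i(-1)^ic_iz^{i-1}$ vanishes to order at least $d$ at $z=1$. Now apply Descartes' rule of signs.
\end{proof}

\begin{prop}\label{prop-coef}
Let $d=\min\{[\frac l2],q\}$, and suppose that the tubes have constant $Q_i$ for $i\in\I$.
\begin{itemize}
\item[(1)] If $\I$ contains $d$ integers greater than $l$, then for $r\le l$ all $b_{jr}$, and all $a_{ir}$ with $i\in\I$, are constant.
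\item[(2)] If $\I$ contains $1,\dots,\min\{l,m\}+d$, then for $r\le l$ all $a_{jr}$ and $b_{jr}$ are constant.
\end{itemize}
\end{prop}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. For $j>q$, Newton's identities express $\tr B^j$ as a universal polynomial in $\tr B,\dots,\tr B^q$ in which every monomial has at least two factors. Each factor is $O(t)$. So $b_{jr}$ is a polynomial in the $b_{j'r'}$ with $r'<r$, and is constant by induction. Also $b_{jr}=0$ for $j>[\frac l2]$. Thus $b_{jr}$ is constant for $j>d$, and \eqref{eq-Ups} becomes
\begin{equation}\label{eq-lin}
a_{ir}+\big\langle w_i,(b_{1r},\dots,b_{dr})\big\rangle\equiv Const,\qquad i\in\I,
\end{equation}
the inner product being absent if $d=0$.

In case (1) we have $a_{ir}=0$ for $d$ indices $i\in\I$. By Lemma \ref{lem-Desc}, $b_{1r},\dots,b_{dr}$ are constant. Then \eqref{eq-lin} shows that $a_{ir}$ is constant for every $i\in\I$.

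In case (2), $a_{ir}$ is zero for $i>l$. For $i>m$ it is constant by induction and Newton's identities for $A$. So $a_{ir}$ is constant for all $i>\min\{l,m\}$, and $d$ such indices lie in $\I$. We conclude as in case (1).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-suff}.} Combine Proposition \ref{prop-coef}(1), for $r=l$, with \eqref{eq-inv}. \hfill$\Box$

\begin{rem}\label{rem-small}
There are special situations in which fewer orders suffice.

(1) If $N$ is locally symmetric and $l=2e+1\ge3$, then $b_{el}=0$. By \eqref{eq-Ups}, $e-1$ orders greater than $l$ are then enough.

(2) Let $q=2$ and $\I=\{4,5\}$. From $\Upsilon_{52}$ we see that $\tr K_\nu^\bot$ is constant. An Einstein curvature tensor in dimension $3$ has constant curvature, so $K_\nu^\bot$ is a fixed multiple of the identity and $b_{24}$ is constant. Now $\Upsilon_{54}$ and $\Upsilon_{44}$ show that $Q_4^\nu$ is constant, although $d=2$. So the assumption on $q$ in Theorem \ref{thm-nec} cannot be dropped.
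\end{rem}

\section{Metrics with prescribed shape operators}
This section is devoted to Theorem \ref{thm-nec}. Metrics that make a given function isoparametric were constructed by Qian and Tang \cite{QT} and by Li and Yang \cite{LY}. Here we need to prescribe the whole shape operator, without losing smoothness at the focal submanifold. In the normal directions we use Clifford families, as Gilkey \cite{Gi} did to produce metrics that are Osserman at a point.

Let $(M,g_M)$ be a closed real analytic Riemannian manifold with analytic, pointwise orthonormal $1$-forms $\theta_1,\dots,\theta_h$. Let $J_1,\dots,J_d$ be a Clifford family on $\R^{q+1}$. We allow $h=0$ and $d=0$. Let $\mathbb B\subset\R^{q+1}$ be the closed unit ball, and write the points of $S^{q+1}$ as
\[
(x_0,x)=(\cos t,\ \sin t\;\nu),\qquad t\in[0,\pi],\quad\nu\in S^q.
\]

\begin{prop}\label{prop-real}
Let $X$ and $Z$ be analytic functions on $M\times\mathbb B$ with values in the symmetric matrices of orders $h$ and $d$. Assume $X(p,0)=0$ and put $Y:=|x|^2Z$. Then there is an analytic metric $g$ on $M\times S^{q+1}$ for which $t$ is the distance from $M=\{x_0=1\}$ and, in a parallel frame as in Section 2,
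\begin{equation}\label{eq-real}
S(t)=\cot t\;\Big(X\oplus0_{m-h}\oplus(Y-I_d)\oplus(-I_{q-d})\Big)(p,\sin t\;\nu),\qquad0<t<\pi.
\end{equation}
The metric depends continuously on $(X,Z)$ in the $C^\infty$ topology, and it is the product metric for $X=0$, $Z=0$.
\end{prop}
\begin{proof}
The matrices $s^{-1}X(p,sx)$ and $s^{-1}Y(p,sx)=s|x|^2Z(p,sx)$ are analytic in $(s,p,x)$. Solve the linear equations with these coefficients, starting from the identity at $s=0$, and evaluate at $s=1$. By rescaling $s$, the resulting analytic invertible matrices $\Phi(p,x)$ and $\Psi(p,x)$ satisfy
\[
s\frac d{ds}\Phi(p,sx)=-(X\Phi)(p,sx),\qquad s\frac d{ds}\Psi(p,sx)=-(Y\Psi)(p,sx),
\]
and they equal $I$ at $x=0$. Moreover $\Psi=I-|x|^2\int_0^1s\,(Z\Psi)(p,sx)\,ds$, so $|x|^{-2}(\Psi^T\Psi-I)$ is analytic.

Let $\theta$ and $\omega$ be the columns formed by the $\theta_\alpha$ and by the forms $\omega_\beta:=\langle J_\beta x,dx\rangle$. Define the analytic tensor
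\[
g:=g_M+g_{S^{q+1}}+\theta^T(\Phi^T\Phi-I)\,\theta+|x|^{-2}\,\omega^T(\Psi^T\Psi-I)\,\omega.
\]
It equals the product metric at the points where $x=0$. Elsewhere $\omega_\beta=\sin^2t\,\langle J_\beta\nu,d\nu\rangle$, so $g=dt^2+g_t$.

Choose local orthonormal frames of $M$ and $S^q$ beginning with the duals of the $\theta_\alpha$ and with the $J_\beta\nu$, respectively. Together they form a frame $\mathbf e$ commuting with $\partial_t$, in which
\[
g_t=L^TL,\qquad L:=\Phi\oplus I_{m-h}\oplus(\sin t\;\Psi)\oplus(\sin t\;I_{q-d}).
\]
Hence $g$ is positive definite and $t$ is the distance from $M$. By construction, $-L'L^{-1}$ is the right-hand side of \eqref{eq-real}, and in particular it is symmetric. Therefore
\[
\nabla_{\partial_t}\mathbf e=\nabla_{\mathbf e}\partial_t=\mathbf e\cdot\tfrac12g_t^{-1}g_t'=\mathbf e\,L^{-1}L'.
\]
So the orthonormal frame $\mathbf eL^{-1}$ is parallel, and in this frame $S=-\nabla\partial_t$ has the matrix $-L'L^{-1}$. As $t\to0$, its first $m$ vectors become tangent to $M$. The last assertion is clear from the construction.
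\end{proof}

The function $f=x_0$ satisfies $\|\nabla f\|^2=1-f^2$. By \eqref{eq-real}, it is $k$-isoparametric as soon as $\tr X^i+\tr(Y-I_d)^i$ depends only on $|x|$ for $i\le k$.

Next we show that the traces of the powers of $X$ can be perturbed freely. Let $\mathcal P_j$ be the space of homogeneous polynomials of degree $j$ in $y\in\R^{q+1}$, and put $\mathcal P:=\bigoplus_{j=1}^k\mathcal P_j$. Define
\[
\gamma(\eta):=\big(\langle\eta,y\rangle^j\big)_{j=1}^k\in\mathcal P,\qquad\mu(\xi_1,\dots,\xi_h):=\sum_{\alpha=1}^h\gamma(\xi_\alpha).
\]
The following is a variant of the existence theorem for spherical designs \cite{SZ}. The convexity argument goes back to Hilbert's work on Waring's problem \cite{Hi}.

\begin{lem}\label{lem-design}
For some $h$ there is a point $\xi^0\in(\R^{q+1})^h$, as close to $0$ as we wish, at which $\mu$ is a submersion and $\mu(\xi^0)=(c_j|y|^j)_{j=1}^k$, with $c_j=0$ for odd $j$.
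\end{lem}
\begin{proof}
Powers of linear forms span each $\mathcal P_j$. So for every nonzero linear functional $\ell$ on $\mathcal P$, the polynomial $\ell\circ\gamma$ is not constant. This has two consequences.

First, there are rational points $\eta_1,\dots,\eta_s$ such that the images of the differentials $d\gamma_{\eta_\beta}$ together span $\mathcal P$.

Second, the mean $\bar\gamma$ of $\gamma$ for the standard Gaussian measure lies in the interior of the convex hull of $\gamma(\mathbb Q^{q+1})$. Otherwise some $\ell\ne0$ would satisfy $\ell\circ\gamma\ge\ell(\bar\gamma)$ everywhere, and integration would make $\ell\circ\gamma$ constant.

The components of $\bar\gamma$ are $(j-1)!!\,|y|^j$ for even $j$ and $0$ for odd $j$. For small rational $\vartheta>0$, the rational point $\bar\gamma-\vartheta\sum_\beta\gamma(\eta_\beta)$ is a convex combination of affinely independent points of $\gamma(\mathbb Q^{q+1})$. The coefficients are necessarily rational. Clearing denominators, we write a positive multiple of $\bar\gamma$ as $\mu(\xi^0)$, where all the $\eta_\beta$ occur among the entries of $\xi^0$. Both required properties hold at $\xi^0$, and they persist when $\xi^0$ is rescaled.
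\end{proof}

From now on $M=S^m$ with $m+1=2^h$. A Clifford family with $h$ members on $\R^{m+1}$ provides the forms $\theta_\alpha$. With $p_1$ a coordinate function on $S^m$, put
\[
\phi(p,x):=\begin{cases}|x|^l\,p_1,&l\text{ even},\\|x|^{l-1}x_1,&l\text{ odd}.\end{cases}
\]
This is a homogeneous polynomial of degree $l$ in $x$. It is divisible by $|x|^{2[l/2]}$ and is not constant on $M\times S^q$.

\begin{cor}\label{cor-X}
Let $k\ge l$, and let $U_1,\dots,U_l$ be analytic functions of $(\epsilon,p,x)$, for $\epsilon$ near $0$ and $(p,x)\in M\times\mathbb B$. For small $\epsilon$ there is an analytic diagonal matrix $X$ of order $h$ with $X(p,0)=0$ and
\[
\tr X^i=c_i|x|^i+\epsilon\phi\,U_i\quad(i\le l),\qquad\tr X^i=c_i|x|^i\quad(l<i\le k).
\]
As $\epsilon\to0$, it tends to $\diag(\langle\xi^0_\alpha,x\rangle)$ in the $C^\infty$ topology.
\end{cor}
\begin{proof}
For $i\le l$ write $\phi=\sum_{|\beta|=i}\phi_{i\beta}(p,x)\,x^\beta$ with polynomials $\phi_{i\beta}$. Put $C_i:=U_i\sum_\beta\phi_{i\beta}(p,x)\,y^\beta\in\mathcal P_i$, and put $C_i:=0$ for $i>l$. Let $\sigma$ be a local analytic right inverse of $\mu$ sending $\mu(\xi^0)$ to $\xi^0$. Define
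\[
\xi(p,x):=\sigma\big(\mu(\xi^0)+\epsilon C\big),\qquad X:=\diag\big(\langle\xi_\alpha(p,x),x\rangle\big).
\]
Then $\tr X^i$ is the $i$-th component of $\mu(\xi(p,x))$ evaluated at $y=x$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-nec}.} In the metrics of Proposition \ref{prop-real}, $tS(t)$ is already block diagonal. So in Lemma \ref{lem-split} we may take
\begin{equation}\label{eq-AB}
A=t\cot t\;(X\oplus0),\qquad B=(1-t\cot t)I_q+t\cot t\;(Y\oplus0),
\end{equation}
evaluated at $x=\sin t\;\nu$. The hypotheses of Theorem \ref{thm-suff} can fail in two ways.

\emph{Case 1: the invariant is $Q_l^\nu$ and $j:=l\notin\I$, or it is $\tau_l^\nu$ and some $j\in\{l-1,l\}$ is not in $\I$.} Take $k\ge l$ with $\I\subset\{1,\dots,k\}$. Take $Z=0$, and take $X$ from Corollary \ref{cor-X} with $U_j=1$ and all other $U_i=0$. By \eqref{eq-real}, the tubes have constant $Q_i$ for all $i\le k$ with $i\ne j$. By \eqref{eq-AB}, $a_{jl}=Const+\epsilon\phi(p,\nu)$, and the other $a_{il}$ are constant. By \eqref{eq-inv}, the invariant is not constant for $\epsilon\ne0$.

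\emph{Case 2: fewer than $d$ elements of $\I$ exceed $l$.} Then $d\geq1$ and $l\ge2$. After enlarging $\I$ we may assume that
\[
\I=\{1,\dots,l,i_1,\dots,i_{d-1}\},\qquad l<i_1<\dots<i_{d-1}.
\]
Put $k=\max\I$. We first choose $Y$ so as to satisfy the equations of orders $i_1,\dots,i_{d-1}$, and then correct the orders $1,\dots,l$ by means of $X$.

Let $\rho_j$ denote the $j$-th power sum in $d$ variables, and define polynomials $F_i$ on $\R^d$ by
\[
F_i\big(\rho_1(z),\dots,\rho_d(z)\big)=\sum_{\beta=1}^d\big((z_\beta-1)^i-(-1)^i\big).
\]
For $j>d$, $\rho_j$ is a polynomial in $\rho_1,\dots,\rho_d$ without constant or linear terms. Hence $F_i(0)=0$ and $\nabla F_i(0)=w_i$. By Lemma \ref{lem-Desc}, applied with $d-1$ in place of $d$, the map
\[
G(V):=\big(F_{i_1}(V),\dots,F_{i_{d-1}}(V),V_d\big)
\]
is an analytic diffeomorphism near $0\in\R^d$. Put $u:=dG(0)^{-1}(0,\dots,0,1)$. Then $u_d=1$, and $w_{i_1},\dots,w_{i_{d-1}}$ span the hyperplane $u^\perp$.

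Fix a small $\delta>0$ and put $z^0:=\delta\,(1,2,\dots,d)$ and $V^0_j(x):=\rho_j(z^0)|x|^{2j}$. For small $\epsilon$ define
\[
V(p,x):=G^{-1}\big(G(V^0(x))+(0,\dots,0,\epsilon\phi(p,x))\big).
\]
Integrating the derivative of $G^{-1}$ along the segment from $G(V^0)$ to $G(V)$, we obtain
\[
V=V^0+\epsilon\phi\,W,\qquad W\text{ analytic in }(\epsilon,p,x),\qquad W|_{x=0}=u.
\]
Since $d\le[\frac l2]$, each $V_j/|x|^{2j}$ is analytic, and it tends to $\rho_j(z^0)$ as $\epsilon\to0$. The map $(\rho_1,\dots,\rho_d)$ is a local diffeomorphism at $z^0$, because the entries of $z^0$ are distinct. So there is an analytic function $z(p,x)$, close to $z^0$, with $\rho_j(z)=V_j/|x|^{2j}$ for $j\le d$. Take $Z:=\diag(z)$. Then $\tr Y^j=V_j$ for $j\le d$, and hence
\[
\tr(Y-I_d)^i=(-1)^id+F_i(V)\qquad(i\ge1).
\]

For $i=i_1,\dots,i_{d-1}$ we have $F_i(V)=F_i(V^0)$, which depends only on $|x|$. For $i\le l$ we can write
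\[
F_i(V)=F_i(V^0)-\epsilon\phi\,U_i,\qquad U_i\text{ analytic},\qquad U_i|_{x=0}=-\langle w_i,u\rangle.
\]
Take $X$ from Corollary \ref{cor-X} with these $U_i$. Then $\tr X^i+\tr(Y-I_d)^i$ depends only on $|x|$ for every $i\in\I$. This proves (i).

We have $\phi(p,\sin t\;\nu)=\sin^lt\;\phi(p,\nu)$ and $1-t\cot t=O(t^2)$. So \eqref{eq-AB} gives
\[
a_{il}=Const-\epsilon\langle w_i,u\rangle\,\phi(p,\nu)\quad(i\le l),\qquad b_{dl}=Const+\epsilon\,\phi(p,\nu).
\]
Let $\epsilon\ne0$. If $q\ge[\frac l2]$, then $d=[\frac l2]$, and $\kappa_l^\nu$ is not constant by \eqref{eq-inv}. For $Q_l^\nu$ and $\tau_l^\nu$ we must show that neither $w_l$ nor $\frac1{l-1}w_{l-1}-w_l$ lies in $u^\perp$, the span of $w_{i_1},\dots,w_{i_{d-1}}$. Either inclusion would give a relation $\sum c_iw_i=0$ in which the nonzero numbers $(-1)^ic_i$ with $i\le l$ have one sign and are followed by at most $d-1$ further terms. This contradicts Lemma \ref{lem-Desc}. So (ii) and the last assertion hold.

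In both cases the metric is as close to the product as we wish, provided that first $\xi^0$ and $\delta$, and then $\epsilon$, are chosen small. \hfill$\Box$

\begin{rem}\label{rem-inf}
Let $\I$ be infinite, $M$ connected and $q\ge1$. The functions $i\mapsto\lambda^i$, $\lambda>0$, are linearly independent on every infinite set of positive integers.

If $\I$ has infinitely many even elements, it follows that the absolute values of the principal curvatures of each tube are constant. By continuity, so are the principal curvatures. In this case let $\overline\I$ be the set of all positive integers. Otherwise $\I$ has infinitely many odd elements. Then the difference of the multiplicities of $\lambda$ and $-\lambda$ is constant for each $\lambda>0$, and so is every $Q_i$ with $i$ odd. In this case let $\overline\I$ be the union of $\I$ with the odd positive integers.

For such submanifolds, Corollary \ref{cor-iff} holds with $\overline\I$ in place of $\I$. Sufficiency is Theorem \ref{thm-suff}. The condition can fail only because an even $j\in\{l-1,l\}$ is missing from $\overline\I$. In that event, take $X$ from Case 1 for the finite set of even elements of $\I$, and use $X\oplus(-X)$ on a larger sphere.
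\end{rem}

\section{Damek--Ricci case}
In this section we prove Theorem \ref{thm-DR}. Fix $e\ge1$. We need two algebraic lemmas.

By a \emph{pencil} we mean a matrix $W(u)=C(G_0+uG_1)$, where $u$ is a real variable, $C$ is diagonal with entries $\pm1$, $G_0$ and $G_1$ are symmetric, and $G_0$ is positive definite.

\begin{lem}\label{lem-pencil}
There is a pencil such that $\tr W(u)^j$ is independent of $u$ for $j<e$, but not for $j=e$.
\end{lem}
\begin{proof}
For $1\le r\le j\le e$, let $\pi_{jr}(W)$ be the coefficient of $u^r$ in $\tr W^j$. The vector $\pi(W):=(\pi_{jr}(W))$ is additive under direct sums.

We claim that each $\pi_{jr}$ takes both signs. It is positive for $W=1+u$. It is negative for $W=1-u$ if $r$ is odd, and for $W=-(1+u)$ if $j$ is odd. In the remaining cases take $C=\diag(1,-1)$ and $G_0=I$. If $r=j$, choose $G_1$ so that $CG_1$ is the rotation through $\pi/j$. Then $\pi_{jj}=-2$. If $r<j=2h$, take
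\[
G_1=\begin{pmatrix}y&\sqrt{1+y^2}\\\sqrt{1+y^2}&y\end{pmatrix},\qquad\text{so that}\qquad W^2=(1+2yu-u^2)I.
\]
Then $\pi_{jr}=2P_r(y)$, where $(1+2yu-u^2)^h=\sum_r P_r(y)u^r$. Differentiating in $u$ gives
\[
P_0=1,\qquad P_1=2hy,\qquad(r+1)P_{r+1}=2(h-r)\,yP_r-(2h-r+1)P_{r-1}.
\]
For $1\le r<h$ this is a three-term recurrence with positive coefficients. By the usual interlacing argument, $P_r$ has $r$ simple real zeros for $1\le r\le h$. The substitution $u\mapsto-1/u$ shows that $P_{2h-r}=\pm P_r$. So $P_r$ changes sign for $0<r<2h$, and the claim follows.

Now suppose that a nonzero combination $\sum c_{jr}\pi_{jr}$ is nonnegative on all pencils. Choose $c_{jr}\ne0$ with $r$ smallest, and then with $j$ smallest. Replacing $(G_0,G_1)$ by $(\alpha G_0,\beta G_1)$, with $\alpha,\beta>0$, multiplies each $\pi_{j'r'}$ by $\alpha^{j'-r'}\beta^{r'}$. Divide by $\alpha^{j-r}\beta^r$, let $\beta\to0$, and then let $\alpha\to0$. We find that $c_{jr}\pi_{jr}\ge0$ on all pencils, contrary to the claim.

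Pencils with rational entries are dense. So the convex cone generated by their vectors $\pi(W)$ lies in no half-space, and hence it is the whole space. In particular, the vector with $(e,1)$-entry $1$ and all other entries $0$ is a nonnegative combination of linearly independent rational vectors $\pi(W)$. The coefficients are rational. Clear denominators and take the corresponding direct sum.
\end{proof}

\begin{lem}\label{lem-stein}
There are skew-symmetric operators $F_1,\dots,F_s$ on a Euclidean space $U$ with the following property. For the Gram matrix $\Gamma(\nu):=(\langle F_\alpha\nu,F_\beta\nu\rangle)$, the function $\tr\Gamma(\nu)^j$ is constant on the unit sphere of $U$ for $j<e$, but not for $j=e$.
\end{lem}
\begin{proof}
Take $W$ from Lemma \ref{lem-pencil}, and rescale $G_1$ so that $G_0+G_1$ is positive definite. By forming linear combinations of a Clifford family on some space $U_0$, we obtain skew-symmetric operators $L'_\alpha$ and $L''_\alpha$ with
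\[
\big(\langle L'_\alpha v,L'_\beta v\rangle\big)=|v|^2G_0,\qquad\big(\langle L''_\alpha v,L''_\beta v\rangle\big)=|v|^2(G_0+G_1).
\]
Put $U=U_0\oplus U_0$ and $L_\alpha=L'_\alpha\oplus L''_\alpha$. For a unit vector $\nu=(\nu',\nu'')$, the Gram matrix of the $L_\alpha\nu$ is $G_0+|\nu''|^2G_1$. Therefore the operator $R_\nu:=\sum_\alpha C_{\alpha\alpha}(L_\alpha\nu)(L_\alpha\nu)^T$ satisfies
\[
R_\nu\nu=0,\qquad\tr R_\nu^j=\tr W(|\nu''|^2)^j.
\]

Let $\mathbf e_a$ be an orthonormal basis of $U$, and put $E_{ab}=\mathbf e_a\mathbf e_b^T-\mathbf e_b\mathbf e_a^T$. For large $\lambda$, the symmetric tensor
\[
\sum_\alpha C_{\alpha\alpha}L_\alpha\otimes L_\alpha+\lambda\sum_{a<b}E_{ab}\otimes E_{ab}
\]
over $\mathfrak{so}(U)$ is positive definite. So it equals $\sum_\alpha F_\alpha\otimes F_\alpha$ for some $F_\alpha\in\mathfrak{so}(U)$. Then
\[
\sum_\alpha(F_\alpha\nu)(F_\alpha\nu)^T=R_\nu+\lambda(I-\nu\nu^T).
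\]
The $j$-th power of this operator has trace $\tr\Gamma(\nu)^j$. Hence $\tr\Gamma(\nu)^j$ equals $\tr R_\nu^j$ plus a fixed linear combination of $1,\tr R_\nu,\dots,\tr R_\nu^{j-1}$, and the lemma follows.
\end{proof}

We now recall what we need from \cite[Sections 4.1 and 4.2]{DD}. A Clifford family $J_1,\dots,J_s$ on a Euclidean space $\mathfrak v$ defines a Damek--Ricci space, a solvable Lie group with Lie algebra $\mathfrak a\oplus\mathfrak v\oplus\R^s$. For a proper subspace $\mathfrak w\subset\mathfrak v$, the connected subgroup $M$ with Lie algebra $\mathfrak a\oplus\mathfrak w\oplus\R^s$ is a homogeneous austere submanifold with normal space $\mathfrak w^\perp=\mathfrak v\ominus\mathfrak w$.

For a unit vector $\nu\in\mathfrak w^\perp$, project the vectors $J_\alpha\nu$ onto $\mathfrak w^\perp$. Let $\cos^2\varphi_1,\dots,\cos^2\varphi_s$, with $\varphi_\alpha\in[0,\frac\pi2]$, be the eigenvalues of the Gram matrix of these projections. Apart from zeros, the eigenvalues of $S_\nu$ are $\pm\frac12\sin\varphi_\alpha$. Put $\lambda=\frac12\tanh\frac t2$, $\bar\lambda=\frac12\coth\frac t2$, $\sigma=(2\cosh\frac t2)^{-1}$ and
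\[
D(\varphi):=\begin{pmatrix}\lambda&0&-\sigma\sin\varphi\\0&\bar\lambda&-\sigma\cos\varphi\\-\sigma\sin\varphi&-\sigma\cos\varphi&2\lambda\end{pmatrix}.
\]
Then $-S(t)$ is the direct sum of the blocks $D(\varphi_\alpha)$, of $\lambda I_{m-2s+n_0}$, and of $\bar\lambda I_{q-s+n_1}$. Here $n_0$ and $n_1$ count the angles equal to $0$ and to $\frac\pi2$, and for these angles the first, respectively second, row and column of $D$ are deleted. Consequently
\begin{equation}\label{eq-DR}
(-1)^iQ_i(t)=(m-2s)\lambda^i+(q-s)\bar\lambda^i+\sum_{\alpha=1}^s\tr D(\varphi_\alpha)^i.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm-DR}.} Take $U$ and $F_1,\dots,F_s$ from Lemma \ref{lem-stein}. We first realize the $F_\alpha$, up to a common factor, as compressions of a Clifford family.

Let $\mathfrak v_0$ carry a Clifford family $J_1,\dots,J_s$, and let $v\in\mathfrak v_0$ be a unit vector. For each $\alpha$ and each pair $a<b$, define a linear map $U\to\mathfrak v_0$ by
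\[
\mathbf e_a\mapsto v,\qquad\mathbf e_b\mapsto\langle F_\alpha\mathbf e_a,\mathbf e_b\rangle J_\alpha v,
\]
sending the other basis vectors to $0$. Together these maps give a map $\iota$ from $U$ into a direct sum $\mathfrak v$ of copies of $\mathfrak v_0$. The vectors $v,J_1v,\dots,J_sv$ are orthonormal, so $\iota^TJ_\alpha\iota=F_\alpha$ and $\iota^T\iota$ is diagonal. We add further components, each sending one $\mathbf e_a$ to a multiple of $v$ and the other basis vectors to $0$. This leaves $\iota^TJ_\alpha\iota$ unchanged, and we can arrange that $\iota^T\iota=c^2I$ with $c>0$.

Take $\mathfrak w^\perp:=\iota(U)$. Under the isometry $\iota/c$, the compression of $J_\alpha$ to $\mathfrak w^\perp$ is $c^{-2}F_\alpha$. Hence $\sum_\alpha\cos^{2j}\varphi_\alpha$ is constant for $j<e$ and depends on $\nu$ for $j=e$.

The characteristic polynomial of $D(\varphi)$ is
\[
(z-\lambda)(z-\bar\lambda)(z-2\lambda)-\sigma^2(z-\bar\lambda)+\sigma^2(\lambda-\bar\lambda)\cos^2\varphi.
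\]
Only its constant term involves $\varphi$. By Newton's identities, $\tr D(\varphi)^i$ is a polynomial in $\cos^2\varphi$ of degree at most $[\frac i3]$. So \eqref{eq-DR} shows that the tubes have constant $Q_i$ for $i\le3e-1$. On the other hand,
\[
Q_{2e}^\nu=2\cdot4^{-e}\sum_\alpha(1-\cos^2\varphi_\alpha)^e
\]
depends on $\nu$. By homogeneity it does so at every point. \hfill$\Box$

\section{Focal submanifolds}
Before proving Theorem \ref{thm-focal}, we bound the codimension of a submanifold with constant principal curvatures.

\begin{prop}\label{prop-tg}
Suppose that at a point $p\in M^m$ the shape operators of all unit normal vectors have the same spectrum, counted with multiplicities, and are not zero. Then $n\le2m-2$ or $(m,n)=(2,3)$.
\end{prop}
\begin{proof}
Since $S_{-\nu}=-S_\nu$, we have $m\ge2$, and the largest eigenvalue $\lambda$ is positive. Its eigenspaces $E_\nu$ form a vector bundle of some rank $r\geq1$ over the unit normal sphere $S^q$.

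Let $v\in E_\nu$ be a unit vector, and let $\mathrm{II}$ be the second fundamental form. The linear function $\eta\mapsto\langle S_\eta v,v\rangle=\langle\mathrm{II}(v,v),\eta\rangle$ attains its maximum $\lambda$ on $S^q$ at $\nu$. Hence $\mathrm{II}(v,v)=\lambda\nu$, so the line $\R v$ determines $\nu$. Thus the projectivization of our bundle, a closed manifold of dimension $q+r-1$, injects continuously into $\R P^{m-1}$.

Suppose that $n\ge2m-1$, that is, $q\ge m-1$. By invariance of domain, $r=1$, $q=m-1$, and the injection is a homeomorphism $S^{m-1}\to\R P^{m-1}$. This forces $m=2$ and $n=3$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-focal}.} By \cite{Wa}, the small tubes around $M$ lie in regular level sets of the function. So they have constant $Q_1,\dots,Q_k$.

(i) The first assertion follows from Proposition \ref{prop-coef}(2) and \eqref{eq-inv}. Note that $l+[\frac l2]\le k$ is equivalent to $l\le[\frac{2k+1}3]$, and that $m+q=n$. If $l>[\frac{2k+1}3]$, then fewer than $[\frac l2]$ elements of $\{1,\dots,k\}$ exceed $l$. The height function in Theorem \ref{thm-nec}, with $q+1=2^{[l/2]}$, is then the required example.

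(ii) By (i), $Q_1^\nu,\dots,Q_m^\nu$ are constant. So the principal curvatures are constant, and austerity follows from $S_{-\nu}=-S_\nu$. Total geodesy follows from Proposition \ref{prop-tg}.

For the examples, apply Proposition \ref{prop-real} to the flat torus $M=T^m$ with $h=m$ and $d=0$. Take
\[
X=\begin{pmatrix}0&x^T\\x&0\end{pmatrix}\oplus0_{m-q-2}\quad\text{if }q\le m-2,\qquad X=\begin{pmatrix}x_1&x_2\\x_2&-x_1\end{pmatrix}\quad\text{if }(m,n)=(2,3).
\]
The nonzero eigenvalues of $X$ are $\pm|x|$. So $x_0$ is totally isoparametric, and $S_\nu=X(\nu)\ne0$.

(iii) By (i), $\kappa_{2e}^\nu=\tr(K_\nu^\bot)^e$ is constant for $e=1,\dots,q$.

(iv) For $k=n$, Proposition \ref{prop-coef}(2) shows that all $a_{jr}$ and $b_{jr}$ are constant. By \eqref{eq-inv}, so are $\tr(S_\nu^iK_\nu^\top)$ and $\tr((K_\nu^\bot)^i\K_\nu^\bot)$. So is $\tr\K_\nu^\top$, because $a_{13}=Q_3^\nu+\tau_3^\nu+\frac12\tr\K_\nu^\top$. Two examples from Proposition \ref{prop-real} exclude all the other traces.

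For the tangent traces, take $M=S^3$, $h=3$, $q=1$, $d=0$ and $\alpha=p_1$. Put
\[
X=e^{\alpha x_1E}\begin{pmatrix}x_1&0&x_2\\0&0&0\\x_2&0&-x_1\end{pmatrix}e^{-\alpha x_1E},\qquad E=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix}.
\]
The eigenvalues of $X$ are $0$ and $\pm|x|$, so $x_0$ is totally isoparametric. For $\nu=(1,0)$ we have $S_\nu=\diag(1,0,-1)$, and the tangent block of $S(t)$ is $\cos t\;e^{\alpha\sin t\,E}S_\nu e^{-\alpha\sin t\,E}$. The Riccati equation $R=S'-S^2$ gives
\[
K_\nu^\top=\begin{pmatrix}-1&\alpha\\\alpha&0\end{pmatrix}\oplus(-1),\qquad\K_\nu^\top=\begin{pmatrix}-1-2\alpha^2&-\alpha\\-\alpha&2\alpha^2\end{pmatrix}\oplus(1).
\]
The traces in question are polynomials in $\alpha\in[-1,1]$, and they are non-constant for the following reasons.
\begin{itemize}
\item For $j\ge2$, the coefficient of $\alpha^2$ in $\tr(S_\nu^i(K_\nu^\top)^j)$ is $(-1)^j(j-1)$ if $i\ge1$, and $(-1)^jj$ if $i=0$.
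\item For $i,j\ge1$, the leading term of $\tr(S_\nu^i(\K_\nu^\top)^j)$ is $(-2\alpha^2)^j$.
\item We have $\tr(\K_\nu^\top)^j=1+\beta^j+(-1-\beta)^j$, where $\beta\ge0$ and $\beta(1+\beta)=3\alpha^2+4\alpha^4$. This is not constant for $j\ge2$.
\end{itemize}

For the normal traces, let $M$ be a point and $q=d=3$. Let $\Lambda=\diag(1,2,3)$, and let $E$ be the skew-symmetric matrix with $E_{ab}=1/(b-a)$ for $a\ne b$. Then $F:=[E,\Lambda]$ has diagonal entries $0$ and off-diagonal entries $1$. Take $Z=e^{x_1E}\Lambda e^{-x_1E}$. Its eigenvalues are constant, so $x_0$ is totally isoparametric on $S^4$. By \eqref{eq-AB},
\[
B=t^2\big(\tfrac13I+\Lambda\big)+t^3\nu_1F+O(t^4).
\]
By Lemma \ref{lem-split}, $K_\nu^\bot=I+3\Lambda$ and $\K_\nu^\bot=4\nu_1F$. For $j\ge2$ the diagonal entries of $F^j$ are positive. Hence $\tr((K_\nu^\bot)^i(\K_\nu^\bot)^j)$ is a positive multiple of $\nu_1^j$, which is not constant. \hfill$\Box$

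\end{document}
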